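\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\def\bP{{\mathbb P}}
\def\bE{{\mathbb E}}
\def\Cov{\mathrm{Cov}}
\def\Var{\mathrm{Var}}
\def\gh{\mathfrak g}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Sparse Ferromagnets with Latent Variables:\\ Structure Learning with Singly Exponential Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Ferromagnetic Ising and Potts models are among the few latent variable models whose dependence graph can be learned in nearly quadratic time. For Ising models with arbitrary external fields, and for Potts models, the known guarantees require a sample size that is doubly exponential in the interaction strength. Whether one exponential suffices was left open. We prove that it does. Suppose that each of the $n$ observed variables has a Markov blanket of size at most $d$ and that the model has width $\lambda$. Up to a factor that accounts for the weakest interaction, a forward stepwise procedure followed by a cut recovers all blankets from $e^{O(d^2(1+\lambda))}\log n$ samples, without knowing any parameter of the model. For binary totally positive distributions, we also estimate each conditional probability with mean squared error $\varepsilon$ from $(4/\varepsilon)^{O(d^2)}\log n$ samples, at every temperature. The proofs rest on (1) scale-free structural inequalities for conditional covariances and (2) potentials that measure relative progress.
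\end{abstract}

\section{Introduction}

Whether we study spins in a magnet or neurons in a circuit, we usually record only part of an interacting system. The dependence among the recorded variables $X_1,\dots,X_n$ is summarized by their \emph{Markov blankets}. The blanket of $X_u$ is the smallest set of other variables given which $X_u$ is independent of the rest. For an Ising model with no latent variables, estimating blankets of size at most $d$ is well understood. \citet{Bresler15} gave a greedy algorithm with nearly quadratic running time and a sample size doubly exponential in $d$. \citet{VMLC16} and \citet{KM17} removed one exponential, using the fact that each conditional probability is a logistic regression.

Latent variables destroy this fact. Summing them out creates interactions of high order, and even a restricted Boltzmann machine (RBM) of bounded degree can encode a noisy parity \citep{BKM19}. Exhaustive search over blankets takes time of order $n^{d+1}$. In the other known algorithms for general RBMs, the exponent of $n$ also grows with the parameters of the model \citep{GKK20,BB20}.

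Ferromagnets escape this barrier. \citet{BKM19} showed that if all couplings \emph{and all external fields} of an Ising model are nonnegative, then greedy influence maximization recovers the blankets in nearly quadratic time with a singly exponential sample size. Their proof uses the concavity of magnetization, which fails when the fields have mixed signs. \citet{Goel20} then treated Ising models with arbitrary fields, and Potts models with fields favoring one color. She proved that neighbors keep a conditional covariance of at least some $\kappa>0$ throughout a greedy search. However, $\kappa$ is exponentially small in the width $\lambda$ of the model. The search is only guaranteed to stop after $\kappa^{-O(1)}$ steps, and conditioning on that many variables requires $\exp(e^{O(\lambda)})\log n$ samples. It remained open whether these two classes can be learned in nearly quadratic time with a singly exponential sample size.

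In this work, we answer the question affirmatively for both classes. We prove that the search stops after $O(d^2(1+\lambda))$ steps for a fixed number of colors, however small $\kappa$ is. For a ferromagnetic RBM with arbitrary fields and smallest coupling $\alpha$, the resulting sample size is
\[
e^{O(d^2(1+\lambda))}\,\alpha^{-4}\log n .
\]
For binary variables we go further and remove the temperature from the bound. Each conditional probability of a totally positive distribution with blankets of size at most $d$ can be estimated to mean squared error $\varepsilon$ from $(4/\varepsilon)^{O(d^2)}\log n$ samples, whatever the order and strength of the interactions. Guarantees of this kind were obtained for attractive Gaussian models by \citet{KKMM20}.

Our starting point is the lag selection method of \citet{OT23} for mixture transition distribution models. They show that the conditional covariances of the response with the \emph{missing relevant} coordinates add up to a variance, so a forward step always has a good choice. They bound the number of steps by an entropy argument going back to \citet{Bresler15}. They then cut the false positives with thresholds adapted to the observed counts. We keep this scheme, but make the structural step scale-free. In a ferromagnet, the covariances with the missing relevant coordinates dominate the covariance with \emph{any other} coordinate. Hence an irrelevant variable can win a forward step only if it depends strongly on the blanket, and a likelihood ratio shows that this can happen only a few times.

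The paper is organized as follows. Section \ref{sec:notation} contains the notation, the models and the assumptions. Section \ref{sec:fsc} presents the estimator, and Section \ref{sec:models} applies it to Ising and Potts models. Section \ref{sec:binary} gives the temperature-free result, and Section \ref{sec:rate} discusses optimality. All proofs are in the Appendix.

\section{Notation, model definition and preliminary remarks}
\label{sec:notation}

\subsection{General notation}

Let $V=\{1,\dots,n\}$ with $n\ge2$, and let $A$ be a finite alphabet with two distinguished symbols, written $+$ and $-$. Throughout, $X=(X_v)_{v\in V}$ has a strictly positive distribution on $A^V$, and $Y_v=1\{X_v=+\}$. For $S\subseteq V$, the event $X_S=+$ means that $X_v=+$ for all $v\in S$, and similarly for $X_S=-$. We write
\[
\bP_S=\bP(\,\cdot\mid X_S=+),\qquad C_S(u,v)=\Cov(Y_u,Y_v\mid X_S=+),
\]
where $u,v\notin S$ are distinct. Logarithms are natural.

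The \emph{Markov blanket} $\Lambda_u$ is the smallest subset of $V\setminus\{u\}$ such that $X_u$ is independent of the remaining coordinates given $X_{\Lambda_u}$. It is unique by strict positivity. We let $d\ge1$ be an upper bound on all $|\Lambda_u|$. The goal of \emph{statistical blanket selection} is to recover every $\Lambda_u$ from $m$ independent copies of $X$.

\subsection{Totally positive distributions}

A measure $\mu$ on a finite distributive lattice is \emph{totally positive} (MTP$_2$) if $\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y)$ for all $x,y$. We use three classical facts.
\begin{enumerate}
\item[(F1)] Under an MTP$_2$ probability measure, increasing functions have nonnegative covariance \citep{FKG71}.
\item[(F2)] Marginals and conditionals of a strictly positive MTP$_2$ distribution on $\{-,+\}^W$ are MTP$_2$. The conditional expectation of an increasing function is increasing in the conditioning values \citep{KR80}.
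\item[(F3)] If every increasing function has at least as large a mean under $\mu'$ as under $\mu$, there is a coupling $\xi\le\xi'$ with $\xi\sim\mu$ and $\xi'\sim\mu'$ \citep{Strassen65}.
\end{enumerate}

\subsection{Ferromagnetic models with latent variables}

Let $W\supseteq V$ be a finite set. The vertices of $W\setminus V$ are \emph{latent}, and their number is arbitrary. We observe $X=Z_V$, where $Z$ follows one of two models.

In the \emph{Ising model}, $A=\{-1,+1\}$ and
\[
\bP(Z=z)\propto\exp\Big(\sum_{\{i,j\}}J_{ij}z_iz_j+\sum_ih_iz_i\Big),\qquad h_i\in\mathbb R .
\]
In the \emph{Potts model}, $A=\{1,\dots,q\}$ with $q\ge2$, the symbols $+$ and $-$ stand for the colors $1$ and $2$, and
\[
\bP(Z=z)\propto\exp\Big(\sum_{\{i,j\}}J_{ij}1\{z_i=z_j\}+\sum_ih_i1\{z_i=1\}\Big),\qquad h_i\ge0 .
\]
In both cases, for some $0<\alpha\le\lambda$, each $J_{ij}$ is either $0$ or at least $\alpha$, and $\sum_jJ_{ij}+|h_i|\le\lambda$ for all $i\in W$. We call $\lambda$ the \emph{width}.

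A \emph{latent path} is a path in the graph $\{J_{ij}>0\}$ whose endpoints are observed and whose interior vertices, if any, are latent. Let $\Gamma_u$ be the set of observed vertices joined to $u$ by a latent path. Let $\ell\ge1$ be such that each $j\in\Gamma_u$ is joined to $u$ by a latent path with at most $\ell$ edges. For an RBM, the graph is bipartite between $V$ and $W\setminus V$, so $\ell=2$.

\subsection{Empirical covariances}

Let $N(S)$ be the number of samples with $X_S=+$, and let $\hat C_S(u,v)$ be the empirical covariance of $Y_u$ and $Y_v$ over these samples. Fix a confidence parameter $\eta\in(0,1)$ and define
\begin{equation}
\label{eq:threshold}
a(s)=(s+2)\log n+\log(17/\eta),\qquad t(S)=3\sqrt{\frac{a(|S|)}{2N(S)}} .
\end{equation}
If $N(S)=0$, we set $\hat C_S(u,v)=0$ and $t(S)=\infty$.

\subsection{Assumptions}

The results of Section \ref{sec:fsc} use three assumptions. We verify them for both models in Section \ref{sec:models}.

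\begin{assumption}[Finite energy]
\label{ass:energy}
There is $\delta\in(0,1/2]$ such that $\bP(X_v=b\mid X_{V\setminus\{v\}})\ge\delta$ for all $v\in V$ and $b\in A$.
\end{assumption}

By averaging, the same bound holds given any set of coordinates not containing $v$.

\begin{assumption}[Attractiveness]
\label{ass:attractive}
For all disjoint $S,B\subset V$ and all $v\notin S\cup B$:
\begin{enumerate}
\item[(a)] there is a coupling $(\xi,\xi')$ of the laws of $X_B$ under $\bP_S$ and under $\bP_{S\cup\{v\}}$ such that $\xi'_j\in\{\xi_j,+\}$ for every $j\in B$;
\item[(b)] the function $x_B\mapsto\bP_S(X_v=+\mid X_B=x_B)$ is maximal at $x_B=+$ and minimal at $x_B=-$.
\end{enumerate}
\end{assumption}

In words, (a) says that fixing one more coordinate to $+$ can only turn other coordinates into $+$. Part (b) says that the two constant boundary conditions are the extreme ones.

\begin{assumption}[Non-degeneracy]
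\label{ass:kappa}
There is $\kappa\in(0,1]$ such that $C_S(u,j)\ge\kappa$ for all $u\in V$, $j\in\Lambda_u$ and $S\subseteq V\setminus\{u,j\}$.
\end{assumption}

\section{Statistical blanket selection}
\label{sec:selection}

\subsection{Forward Stepwise and Cut estimator}
\label{sec:fsc}

The estimator is based on the following structural result.

\begin{proposition}
\label{prop:structure}
Suppose that Assumption \ref{ass:attractive} holds. Let $u\notin S$, $B=\Lambda_u\setminus S$ and $v\notin S\cup B\cup\{u\}$, and put $g^{\pm}=\bP_S(X_v=+\mid X_B=\pm)$. Then
\begin{equation}
\label{eq:structure}
C_S(u,v)\le(g^+-g^-)\sum_{j\in B}C_S(u,j).
\end{equation}
\end{proposition}

Proposition \ref{prop:structure} is proved in Appendix \ref{app:structure}. It is reminiscent of the inequality of \citet{Simon80} for ferromagnets without external field.

Both sides of \eqref{eq:structure} may be exponentially small. What matters is their ratio: if $v$ has at least half the covariance of the best missing neighbor, then $g^+-g^-\ge1/(2d)$. This suggests a definition. A sequence $v_1,\dots,v_L$ of distinct vertices of $V\setminus\{u\}$ is \emph{greedy for $u$} if, with $S_k=\{v_1,\dots,v_k\}$,
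\begin{equation}
\label{eq:greedy}
C_{S_{k-1}}(u,v_k)>0\quad\text{and}\quad C_{S_{k-1}}(u,v_k)\ge\tfrac12\,C_{S_{k-1}}(u,j)\ \text{ for all }j\in\Lambda_u\setminus S_{k-1},
\end{equation}
for every $1\le k\le L$. The next result is the core of the paper.

\begin{theorem}
\label{thm:length}
Under Assumptions \ref{ass:energy} and \ref{ass:attractive}, every greedy sequence satisfies
\[
L\le L_*:=6d^2\log(1/\delta)\qquad\text{and}\qquad\bP(X_{S_L}=+)\ge\delta^{3d^2}.
\]
\end{theorem}

The proof of Theorem \ref{thm:length} is in Appendix \ref{app:length}. Neither bound involves $\kappa$.

The Forward Stepwise and Cut (\texttt{FSC}) estimator is described in Algorithm \ref{alg:fsc}. Conditioning on $X_S=+$ comes from \citet{BKM19}, and selection by covariance from \citet{Goel20}. The use of thresholds that depend on the counts follows \citet{OT23}.

\begin{algorithm}[ht]
\caption{\texttt{FSC}$(u,\eta)$}
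\label{alg:fsc}
\texttt{FS} step\;
1. Set $S=\emptyset$\;
2. While some $v\notin S\cup\{u\}$ has $\hat C_S(u,v)>3t(S)$, add to $S$ such a $v$ with the largest $\hat C_S(u,v)$\;
\texttt{CUT} step\;
3. Output $\hat\Lambda_u=\{j\in S:\hat C_{S\setminus\{j\}}(u,j)>3t(S\setminus\{j\})\}$\;
\end{algorithm}

\begin{theorem}
\label{thm:fsc}
Suppose that Assumptions \ref{ass:energy}, \ref{ass:attractive} and \ref{ass:kappa} hold and that
\begin{equation}
\label{eq:sample}
m\ge150\,\delta^{-3d^2}\kappa^{-2}a(L_*).
\end{equation}
Then, with probability at least $1-2\eta$, we have $\hat\Lambda_u=\Lambda_u$ for all $u\in V$, and the $n$ estimates are computed with $O(mn^2L_*)$ operations.
\end{theorem}

The proof of Theorem \ref{thm:fsc} is in Appendix \ref{app:fsc}. Observe that the algorithm uses none of $d$, $\delta$ and $\kappa$, and does not split the sample.

\subsection{Ising and Potts models}
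\label{sec:models}

\begin{proposition}
\label{prop:models}
In both models of Section \ref{sec:notation}, $\Lambda_u=\Gamma_u$ for all $u$, and Assumptions \ref{ass:energy}, \ref{ass:attractive} and \ref{ass:kappa} hold with
\begin{align*}
\delta&=\frac1{1+e^{2\lambda}}, & \kappa&=\frac\delta2\,(2\alpha\delta)^{\ell} && \text{for the Ising model},\\
\delta&=\frac1{qe^{\lambda}}, & \kappa&=\frac{q-1}{q^2}\,\delta^{\ell+1}(1-e^{-\alpha})^{\ell} && \text{for the Potts model}.
\end{align*}
\end{proposition}

Lower bounds of the type in Assumption \ref{ass:kappa} are due to \citet{Goel20}. In Appendix \ref{app:models} we prove the whole proposition, so that the constants are explicit. Inserting them in \eqref{eq:sample}, and using $1-e^{-\alpha}\ge\alpha e^{-\lambda}$, gives our main result.

\begin{corollary}
\label{cor:main}
There is a universal constant $c$ with the following property. Consider a ferromagnetic Ising model with latent variables and arbitrary external fields (and set $q=2$), or a Potts model as above. If
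\[
m\ge(qe^{\lambda})^{c(d^2+\ell)}\,\alpha^{-2\ell}\log(n/\eta),
\]
then with probability at least $1-2\eta$ the \texttt{FSC} estimator recovers all blankets, using $O\big(mn^2d^2(\lambda+\log q)\big)$ operations.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(a)] Take an RBM with degrees at most $D$ and with couplings and fields of order one. Then $d\le D^2$ and $\lambda=O(D)$. Corollary \ref{cor:main} requires $\exp(O(D^5))\log n$ samples, while the previous bound for arbitrary fields is $\exp(\exp(O(D)))\log n$.
\item[(b)] The corollary also covers RBMs in which the couplings of each latent unit share one sign. Flipping the units with negative couplings gives a ferromagnet with the same observed distribution.
\end{enumerate}
\end{remark}

\subsection{Removing the temperature in the binary case}
\label{sec:binary}

In this section $A=\{-,+\}$ and the distribution of $X$ is MTP$_2$. This includes the Ising models above, as well as attractive interactions of any order. We do not use Assumptions \ref{ass:energy} and \ref{ass:kappa}. Fix $u$ and let
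\[
f=\bP(X_u=+\mid X_{V\setminus\{u\}}).
\]
By (F2), $f$ is an increasing function of $X_{\Lambda_u}$.

A \emph{restriction} $\rho$ is an event $\{X_{S}=x_S\}$ with $u\notin S$, and we write $S_\rho=S$. A subscript $\rho$ denotes conditioning on this event, and $(\rho,X_v)$ is the random restriction obtained by also revealing $X_v$. We measure the dispersion of $f$ by
\[
\Psi(\rho)=\min_{b\in[0,1]}\Big\{\sqrt{\bE_\rho(f-b)_+}+\sqrt{\bE_\rho(b-f)_+}\Big\}.
\]
Taking $b=0$ shows that $\Psi\le1$. At the minimizing $b$ we have $\Var_\rho f\le\bE_\rho|f-b|$, so
\begin{equation}
\label{eq:varpsi}
\Var_\rho f\le\Psi(\rho)^2\le\Psi(\rho).
\end{equation}

\begin{proposition}
\label{prop:psi}
For every restriction $\rho$,
\begin{equation}
\label{eq:psi1}
\sum_{j\in\Lambda_u\setminus S_\rho}\Cov_\rho(Y_u,Y_j)\ge\frac{\Psi(\rho)^2}{4}.
\end{equation}
Moreover, if $\Psi(\rho)>0$ and $v\notin S_\rho\cup\{u\}$, then
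\begin{equation}
\label{eq:psi2}
\bE_\rho\Psi(\rho,X_v)\le\Psi(\rho)-\frac{\Cov_\rho(Y_u,Y_v)^2}{2\Psi(\rho)^3}.
\end{equation}
\end{proposition}

Proposition \ref{prop:psi} is proved in Appendix \ref{app:psi}. Inequality \eqref{eq:psi1} is the counterpart of the structural result of \citet{OT23}, with an $L^1$ dispersion in place of a variance. For Boolean $f$, such a bound is a special case of an inequality of \citet{DRT19}, and a square root potential was used for decision trees by \citet{KM99}. Together, \eqref{eq:psi1} and \eqref{eq:psi2} show that a greedy step reduces $\Psi$ by a fixed \emph{fraction}.

We therefore run the forward step on every branch. Grow a binary tree of depth $L$, splitting each node $\rho$ on a vertex $v\notin S_\rho\cup\{u\}$ that maximizes the empirical version of $\Cov_\rho(Y_u,Y_v)$. A node with no such vertex is a leaf. Label each leaf with the empirical mean of $Y_u$, and call the resulting function $\hat f_u$. Empirical means and covariances are set to $0$ at nodes that contain no sample.

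\begin{theorem}
\label{thm:tree}
There is a universal constant $c$ with the following property. Let $\varepsilon\in(0,1)$, $L=\lceil128d^2\log(4/\varepsilon)\rceil$ and
\[
m\ge c\,2^Ld^2\varepsilon^{-3}\big(L\log n+\log(1/\eta)\big).
\]
Then $\bE(\hat f_u(X)-f)^2\le\varepsilon$ with probability at least $1-\eta$ over the sample. The tree is computed with $O(mnL)$ operations.
\end{theorem}

The proof of Theorem \ref{thm:tree} is in Appendix \ref{app:tree}. The required sample size is $(4/\varepsilon)^{O(d^2)}\log(n/\eta)$.

A cut step now recovers the blankets. Let $\theta(u,j)=\bE\,\Var(f\mid X_{V\setminus\{u,j\}})$ be the increase in optimal squared prediction error caused by discarding $X_j$. It is positive exactly when $j\in\Lambda_u$.

\begin{corollary}
\label{cor:tree}
Let $d$ and $\varepsilon$ be given, and suppose that $\theta(u,j)\ge4\varepsilon$ for all $u$ and all $j\in\Lambda_u$. Then all blankets can be recovered with probability at least $1-\eta$ from $(4/\varepsilon)^{O(d^2)}\log(n/\eta)$ samples, using $(4/\varepsilon)^{O(d^2)}n^2\log(n/\eta)$ operations.
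\end{corollary}

Corollary \ref{cor:tree} is proved in Appendix \ref{app:cut}. Without total positivity, the problem contains that of learning juntas. For the latter, a running time with a fixed exponent of $n$ is ruled out under a subexponential Learning with Errors assumption \citep{Vardi26}.

\subsection{A remark on the optimal rate}
\label{sec:rate}

One exponential cannot be avoided. \citet{SW12} showed that even for fully observed Ising models of degree $d$, with couplings of constant size, every estimator needs $e^{\Omega(d)}\log n$ samples. Thus Corollary \ref{cor:main} has the optimal dependence on $n$ and the optimal number of exponentials.

We do not determine the optimal polynomial in the exponent. For Ising models with nonnegative fields, the exponent obtained by \citet{BKM19} is linear in $d$, while ours is quadratic. One factor $d$ comes from the range of the potential, and the other from comparing the sum in \eqref{eq:structure} with its largest term. We do not know whether the second factor can be removed for arbitrary fields.

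\appendix

\section{Proofs of Section \ref{sec:selection}}

\subsection{Proofs of Section \ref{sec:fsc}}

\subsubsection{Proof of Proposition \ref{prop:structure}}
\label{app:structure}

\begin{proof}
Put $p=\bP_S(X_u=+)$. For every $w\notin S\cup\{u\}$,
\begin{equation}
\label{eq:covdiff}
C_S(u,w)=p\,\big[\bP_{S\cup\{u\}}(X_w=+)-\bP_S(X_w=+)\big].
\end{equation}
Let $(\xi,\xi')$ be the coupling of the laws of $X_B$ under $\bP_S$ and $\bP_{S\cup\{u\}}$ given by Assumption \ref{ass:attractive}(a). For $j\in B$, the event $\xi'_j\ne\xi_j$ is the event that $\xi'_j=+$ and $\xi_j\ne+$. Also, $\xi_j=+$ implies $\xi'_j=+$. Hence \eqref{eq:covdiff} gives
\[
C_S(u,j)=p\,\bP(\xi'_j\ne\xi_j).
\]

Now let $g(x_B)=\bP_S(X_v=+\mid X_B=x_B)$. Since $S\cup B\supseteq\Lambda_u$, the variables $X_u$ and $X_v$ are independent given $X_{S\cup B}$. So $g(x_B)$ also equals $\bP_{S\cup\{u\}}(X_v=+\mid X_B=x_B)$. By Assumption \ref{ass:attractive}(b), $g$ takes values in $[g^-,g^+]$. Therefore
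\[
C_S(u,v)=p\,\bE\big[g(\xi')-g(\xi)\big]\le p\,(g^+-g^-)\,\bP(\xi'\ne\xi)\le(g^+-g^-)\sum_{j\in B}C_S(u,j).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:length}}
\label{app:length}

\begin{proof}
Write $B_k=\Lambda_u\setminus S_k$, and let $I$ be the set of steps $k$ with $v_k\notin\Lambda_u$. For $k\in I$, put
\[
g_k^\pm=\bP\big(X_{v_k}=+\mid X_{S_{k-1}}=+,\ X_{B_{k-1}}=\pm\big).
\]
By \eqref{eq:greedy} and Proposition \ref{prop:structure},
\[
0<C_{S_{k-1}}(u,v_k)\le(g_k^+-g_k^-)\sum_{j\in B_{k-1}}C_{S_{k-1}}(u,j)\le2d\,(g_k^+-g_k^-)\,C_{S_{k-1}}(u,v_k).
\]
Hence $g_k^+-g_k^-\ge1/(2d)$. Since $\log(x/y)\ge(x-y)/x$ for $x,y>0$, we obtain
\begin{equation}
\label{eq:gain}
\log\frac{g_k^+}{g_k^-}\ge\frac1{2d\,g_k^+},\qquad k\in I.
\end{equation}

Consider the potential
\[
\Phi_k=\log\frac{\bP(X_{S_k}=+,\ X_{B_k}=+)}{\bP(X_{S_k}=+,\ X_{B_k}=-)},
\]
which is $0$ when $B_k$ is empty. By Assumption \ref{ass:energy}, every configuration of $X_{B_k}$ has $\bP_{S_k}$-probability between $\delta^{|B_k|}$ and $1$. Thus $|\Phi_k|\le|B_k|\log(1/\delta)$.

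We compute the increments of $\Phi$. If $k\in I$, then $B_k=B_{k-1}$ and
\[
\Phi_k-\Phi_{k-1}=\log(g_k^+/g_k^-).
\]
If $k\notin I$, then $v_k$ moves from $B_{k-1}$ to $S_k$. The event in the numerator is unchanged. In the denominator, the requirement $X_{v_k}=-$ is replaced by $X_{v_k}=+$, which multiplies the probability by at most $1/\delta$. So $\Phi_k-\Phi_{k-1}\ge-\log(1/\delta)$, and there are $|B_0|-|B_L|$ steps of this kind. Summing over $k$,
\[
\sum_{k\in I}\log\frac{g_k^+}{g_k^-}\le\Phi_L-\Phi_0+(|B_0|-|B_L|)\log\frac1\delta\le2d\log\frac1\delta .
\]
Combined with \eqref{eq:gain}, this yields
\begin{equation}
\label{eq:sum}
\sum_{k\in I}\frac1{g_k^+}\le4d^2\log\frac1\delta .
\end{equation}

Both claims follow from \eqref{eq:sum}. Each term is at least $1$ and $\delta\le1/2$, so $L\le d+4d^2\log(1/\delta)\le L_*$. Next, $g_k^+=\bP(X_{v_k}=+\mid X_{S_{k-1}\cup\Lambda_u}=+)$, so the chain rule gives
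\[
\bP(X_{S_L}=+)\ge\bP(X_{S_L\cup\Lambda_u}=+)=\bP(X_{\Lambda_u}=+)\prod_{k\in I}g_k^+ .
\]
The first factor is at least $\delta^d$. By \eqref{eq:sum} and the inequality $\log x\le x/e$, the product is at least $\delta^{4d^2/e}$. Since $d+4d^2/e\le3d^2$, the result follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:fsc}}
\label{app:fsc}

\begin{proof}
Let $G_1$ be the event that $|\hat C_S(u,v)-C_S(u,v)|\le t(S)$ for all $S\subset V$ and all distinct $u,v\notin S$. Fix $S,u,v$ and condition on which samples satisfy $X_S=+$. These samples are independent with law $\bP_S$. By Hoeffding's inequality, each of the empirical means of $Y_u$, $Y_v$ and $Y_uY_v$ has error at most $t(S)/3$, except with probability $2e^{-a(|S|)}$. When all three bounds hold, the covariance has error at most $t(S)$. Hence
\[
\bP(G_1^c)\le\sum_{s\ge0}\frac{n^s}{s!}\,n^2\cdot6e^{-a(s)}=\frac{6e}{17}\,\eta\le\eta .
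\]

Call $S$ \emph{frequent} if $|S|\le L_*$ and $\bP(X_S=+)\ge\delta^{3d^2}$. Subsets of frequent sets are frequent. Let $G_2$ be the event that $N(S)\ge m\delta^{3d^2}/2$ for every frequent $S$. By the Chernoff bound and \eqref{eq:sample},
\[
\bP(G_2^c)\le e\,n^{L_*}\exp(-m\delta^{3d^2}/8)\le e\,n^{L_*}e^{-a(L_*)}\le\eta .
\]
On $G_2$, every frequent $S$ satisfies $t(S)\le3\kappa/\sqrt{150}<\kappa/4$.

Assume that $G_1\cap G_2$ holds, and fix $u$. Suppose that the \texttt{FS} step adds $v$ to $S$, and write $\hat C=\hat C_S(u,v)>3t(S)$. Then $C_S(u,v)\ge\frac23\hat C>0$. Also $C_S(u,j)\le\hat C+t(S)\le\frac43\hat C$ for every $j\notin S\cup\{u\}$. So the selected sequence is greedy, and by Theorem \ref{thm:length} the final set $\hat S$ is frequent.

If some $j\in\Lambda_u$ were outside $\hat S$, we would have $\hat C_{\hat S}(u,j)\ge\kappa-t(\hat S)>3t(\hat S)$, and the \texttt{FS} step would not have stopped. Hence $\Lambda_u\subseteq\hat S$. The same inequality for the frequent set $\hat S\setminus\{j\}$ shows that the \texttt{CUT} step keeps every $j\in\Lambda_u$. If $j\in\hat S\setminus\Lambda_u$, then $\hat S\setminus\{j\}$ contains $\Lambda_u$, so $C_{\hat S\setminus\{j\}}(u,j)=0$ and $j$ is removed. Thus $\hat\Lambda_u=\Lambda_u$.

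For each $u$ there are at most $L_*+1$ passes of the \texttt{FS} loop and at most $L_*$ tests in the \texttt{CUT} step. Each costs $O(mn)$ operations.
\end{proof}

\subsection{Proofs of Section \ref{sec:models}}
\label{app:models}

In both models, the conditional probability of any value of $Z_i$ given all other spins is at least the stated $\delta$. Averaging over the latent spins gives Assumption \ref{ass:energy}. The set $\Gamma_u$ separates $u$ from the remaining observed vertices, so $\Lambda_u\subseteq\Gamma_u$. Below we prove that $C_S(u,j)\ge\kappa$ for every $j\in\Gamma_u$ and every $S\subseteq V\setminus\{u,j\}$. This gives Assumption \ref{ass:kappa}, and the case $S=V\setminus\{u,j\}$ shows that $\Lambda_u=\Gamma_u$.

\subsubsection{Proof of Proposition \ref{prop:models} for the Ising model}

\begin{proof}
The law of $Z$ is MTP$_2$, whatever the fields. Assumption \ref{ass:attractive}(a) follows from (F1), (F2) and (F3), and Assumption \ref{ass:attractive}(b) follows from (F2).

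Let $u=i_0,i_1,\dots,i_r=j$ be a shortest latent path, so that $r\le\ell$. The path avoids $S$, and by minimality it has no chord. Let $O$ be the set of vertices off the path. By (F2), $\bE(Y_u\mid Z_O)$ and $\bE(Y_j\mid Z_O)$ are increasing in $Z_O$. By (F1) and the law of total covariance, it suffices to bound $\Cov(Y_u,Y_j\mid Z_O)$ from below.

Given $Z_O$, the spins on the path form a two-state Markov chain. The two transition probabilities $\bP(Z_{i_k}=+\mid Z_{i_{k-1}}=\pm,Z_O)$ lie in $[\delta,1-\delta]$, and their log-odds differ by $4J_{i_{k-1}i_k}\ge4\alpha$. Their difference $s_k$ therefore satisfies $s_k\ge4\alpha\delta(1-\delta)\ge2\alpha\delta$. Since $2\alpha\delta\le1$,
\[
\Cov(Y_u,Y_j\mid Z_O)=\Var(Y_u\mid Z_O)\prod_{k=1}^rs_k\ge\frac\delta2\,(2\alpha\delta)^\ell .\qedhere
\]
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:models} for the Potts model}

We use the Edwards--Sokal coupling \citep[Chapters 1, 3 and 4]{Grimmett06}. Add a ghost vertex $\gh$ of color $1$, joined to each $i$ by an edge with coupling $h_i$. Given the colors, open each monochromatic edge $e$ independently with probability $1-e^{-J_e}$, and close all other edges. The set $\omega$ of open edges follows the random-cluster measure with parameter $q$. Given $\omega$, the cluster of $\gh$ has color $1$, and the other clusters have independent uniform colors.

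Random-cluster measures with $q\ge1$ satisfy (F1). Moreover, the conditional probability that an edge is open increases when other revealed edges are opened or when vertices are identified.

\begin{proof}
Conditioning on $X_S=+$ amounts to deleting $S$ and adding $\sum_{s\in S}J_{is}$ to each $h_i$. This preserves the class of models and the width, so we may take $S=\emptyset$.

\medskip\noindent{\bf Covariance bound.} The functions $\bE(Y_u\mid\omega)$ and $\bE(Y_j\mid\omega)$ are increasing in $\omega$. Also, $\Cov(Y_u,Y_j\mid\omega)$ equals $(q-1)/q^2$ if $u$ and $j$ lie in one cluster that does not contain $\gh$, and equals $0$ otherwise. The first case occurs whenever all vertices of a shortest latent path have color $2$ and all its edges are open. This has probability at least $\delta^{\ell+1}(1-e^{-\alpha})^\ell$. The bound follows from (F1) and the law of total covariance.

\medskip\noindent{\bf Assumption \ref{ass:attractive}(a).} Conditioning on $Z_v=1$ corresponds to identifying $v$ with $\gh$. We construct the edge set $\omega$ of the original model and the edge set $\omega'$ of the conditioned model together, by a standard exploration.

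Start with $K=\{v\}$. Repeatedly choose an unrevealed edge that meets $K$, and reveal it in both configurations using one uniform random variable. If the edge is open in $\omega'$, add its endpoints other than $\gh$ to $K$. By monotonicity, $\omega\subseteq\omega'$ on the revealed edges.

When no such edge remains, all edges between $K$ and $W\setminus K$ are closed in both configurations. The unrevealed edges therefore have the same conditional law in both models, namely the random-cluster measure on $(W\setminus K)\cup\{\gh\}$. Choose these edges, and then the colors on $W\setminus K$, identically in the two models. In the conditioned model all of $K$ has color $1$. This is the required coupling.

\medskip\noindent{\bf Assumption \ref{ass:attractive}(b), maximum.} Let $\phi$ be the random-cluster measure in which the vertices of $B\cup\{\gh\}$ are identified. Given $Z_B=x$, the law of $\omega$ is $\phi(\cdot\mid D_x)$. Here $D_x$ is the decreasing event that no open path joins two differently colored vertices of $B\cup\{\gh\}$. Let $E$ be the increasing event that $v$ is joined to $B\cup\{\gh\}$. By (F1),
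\[
\bP(Z_v=1\mid Z_B=x)\le\frac1q+\Big(1-\frac1q\Big)\phi(E\mid D_x)\le\frac1q+\Big(1-\frac1q\Big)\phi(E),
\]
and the last expression equals $\bP(Z_v=1\mid Z_B=+)$.

\medskip\noindent{\bf Assumption \ref{ass:attractive}(b), minimum.} We may assume that $B\ne\emptyset$. Let $U$ be the set of vertices of $W\setminus B$ whose color is not $1$, and let $R=W\setminus(B\cup U)$. Call a pair $(U,\sigma)$ admissible if $\sigma$ is a set of edges with both endpoints in $U\cup B$ and at least one endpoint in $U$. Admissible pairs form a distributive lattice under inclusion.

On these edges, expand $e^{J_{ij}1\{z_i=z_j\}}=1+(e^{J_{ij}}-1)1\{z_i=z_j\}$, and sum over the colors in $\{2,\dots,q\}$ of the vertices of $U$. Given $Z_B=-$, the law of $U$ is the marginal of the measure with weights
\[
w(U,\sigma)=\exp\Big(\sum_{\{i,j\}\subseteq R}J_{ij}+\sum_{i\in R}h_i\Big)\,(q-1)^{|U|-\mathrm{rk}(\sigma)}\prod_{e\in\sigma}(e^{J_e}-1).
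\]
Here $\mathrm{rk}(\sigma)$ is the rank of $\sigma$ in the graphic matroid with $B$ contracted to a point. The rank is submodular and the exponent is supermodular in $U$, so $w$ is MTP$_2$.

Given $Z_B=x$, put $B_1=\{j\in B:x_j=1\}$. Up to a constant factor, the same expansion gives the weights $w\psi$, where
\[
\psi(U,\sigma)=1\{\sigma\in F_x\}\exp\Big(\sum_{j\in B_1}\sum_{i\in R}J_{ij}\Big).
\]
Here $F_x$ is the set of $\sigma$ that do not meet $B_1$ and do not join differently colored vertices of $B$. The function $\psi$ is decreasing, and $1\{v\in U\}$ is increasing. By (F1),
\[
\bP(v\in U\mid Z_B=x)\le\bP(v\in U\mid Z_B=-),
\]
which is the claim.
\end{proof}

\subsection{Proofs of Section \ref{sec:binary}}

\subsubsection{Proof of Proposition \ref{prop:psi}}
\label{app:psi}

\begin{proof}
Since $\rho$ and $Y_v$ are determined by $X_{V\setminus\{u\}}$, we have $\Cov_\rho(Y_u,Y_v)=\Cov_\rho(f,Y_v)$.

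We first prove \eqref{eq:psi1}. Let $B=\Lambda_u\setminus S_\rho$. On $\rho$, for each $s\in[0,1]$, the indicator $F_s=1\{f>s\}$ is an increasing function of $X_B$. The function $\sum_{j\in B}Y_j-F_s$ is increasing as well, because raising one coordinate adds $1$ to the sum and at most $1$ to $F_s$. By (F1) and (F2),
\[
\sum_{j\in B}\Cov_\rho(F_s,Y_j)\ge\Var_\rho F_s\ge\tfrac12\min\{\bP_\rho(f>s),\bP_\rho(f\le s)\}.
\]
Integrate over $s\in[0,1]$. The left side becomes $\sum_{j\in B}\Cov_\rho(f,Y_j)$. The right side becomes $\frac12\bE_\rho|f-b|$, where $b$ is a median of $f$ under $\bP_\rho$. Since $\Psi(\rho)^2\le2\bE_\rho|f-b|$, inequality \eqref{eq:psi1} follows.

We now prove \eqref{eq:psi2}. Let $g\ge0$ have mean $\bar g=\bE_\rho g>0$. Put $p=\bE_\rho Y_v$ and $p'=\bE_\rho(gY_v)/\bar g$, so that $p'-p=\Cov_\rho(g,Y_v)/\bar g$. The Hellinger affinity of two Bernoulli laws with parameters $p$ and $p'$ is at most $\sqrt{1-(p-p')^2}\le1-(p-p')^2/2$. Hence
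\[
\bE_\rho\sqrt{\bE_\rho(g\mid X_v)}=\sqrt{\bar g}\,\Big(\sqrt{pp'}+\sqrt{(1-p)(1-p')}\Big)\le\sqrt{\bar g}-\frac{\Cov_\rho(g,Y_v)^2}{2\bar g^{3/2}} .
\]
Let $b$ attain the minimum in $\Psi(\rho)$. Apply the last inequality to $g_1=(f-b)_+$ and $g_2=(b-f)_+$, omitting either function if its mean is zero. Using the same $b$ in both children of $\rho$, we get
\[
\Psi(\rho)-\bE_\rho\Psi(\rho,X_v)\ge\sum_i\frac{\Cov_\rho(g_i,Y_v)^2}{2\bar g_i^{3/2}}\ge\frac{\Cov_\rho(f,Y_v)^2}{2\sum_i\bar g_i^{3/2}} .
\]
The second step uses the Cauchy--Schwarz inequality and $f-b=g_1-g_2$. Finally, $\sum_i\bar g_i^{3/2}\le\Psi(\rho)^3$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:tree}}
\label{app:tree}

\begin{proof}
Put $\gamma=\varepsilon/(64d)$. Call a restriction \emph{heavy} if its probability is at least $\varepsilon2^{-L}/4$, and \emph{light} otherwise. At most $e(2n)^L$ restrictions fix $L$ or fewer coordinates. Apply the Chernoff and Hoeffding bounds to each of them, as in Appendix \ref{app:fsc}. If $c$ is large enough, then with probability at least $1-\eta$ the following holds at every heavy restriction with $|S_\rho|\le L$: the empirical versions of $\bE_\rho Y_u$ and of all $\Cov_\rho(Y_u,Y_v)$ have error at most $\gamma$. Fix a sample with this property.

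Let $M(\rho)=\max_{j\in\Lambda_u\setminus S_\rho}\Cov_\rho(Y_u,Y_j)$, with $M(\rho)=0$ if the set is empty. By \eqref{eq:psi1}, $\Psi(\rho)^2\le4dM(\rho)$. Call a node \emph{active} if it is heavy and $M(\rho)\ge4\gamma$. At a heavy node that is not active, \eqref{eq:varpsi} gives
\begin{equation}
\label{eq:inactive}
\Var_\rho f\le16d\gamma=\varepsilon/4 .
\end{equation}
At an active node of depth less than $L$, the selected vertex $v$ satisfies
\[
\Cov_\rho(Y_u,Y_v)\ge M(\rho)-2\gamma\ge M(\rho)/2\ge\Psi(\rho)^2/(8d).
\]
Here $\Psi(\rho)>0$, since $f$ is not constant on $\rho$. So \eqref{eq:psi2} gives
\begin{equation}
\label{eq:contract}
\bE_\rho\Psi(\rho,X_v)\le\Big(1-\frac1{128d^2}\Big)\Psi(\rho).
\end{equation}

Follow an independent copy of $X$ down the tree. Let $\tau$ be the first node on its path that is not active or has depth $L$. We bound $\bE\Var_\tau f$ by considering three cases.
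\begin{itemize}
\item The node $\tau$ is light. Then so is the leaf reached by $X$. There are at most $2^L$ leaves, so this has probability at most $\varepsilon/4$. As $\Var_\tau f\le1/4$, the contribution is at most $\varepsilon/16$.
\item The node $\tau$ is heavy and has depth less than $L$. By \eqref{eq:inactive}, the contribution is at most $\varepsilon/4$.
\item The node $\tau$ has depth $L$. All its ancestors are active. By \eqref{eq:varpsi} and $L$ applications of \eqref{eq:contract}, the contribution is at most $e^{-L/(128d^2)}\le\varepsilon/4$.
\end{itemize}
The leaves refine the partition defined by $\tau$, so the average variance of $f$ within a leaf is at most $9\varepsilon/16$. The label of a leaf $\rho$ differs from $\bE_\rho f=\bE_\rho Y_u$ by at most $\gamma$ if $\rho$ is heavy, and by at most $1$ otherwise. Hence
\[
\bE(\hat f_u(X)-f)^2\le\frac{9\varepsilon}{16}+\gamma^2+\frac\varepsilon4\le\varepsilon .
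\]
Each level of the tree is computed with $O(mn)$ operations.
\end{proof}

\subsubsection{Proof of Corollary \ref{cor:tree}}
\label{app:cut}

\begin{proof}
For each $u$, grow the tree $\hat f_u$. For each of the fewer than $2^L$ vertices $v$ that appear in it, grow a second tree $\hat f_{u,v}$ that is not allowed to use $X_v$. On an independent sample of the same size, estimate
\[
\Delta(u,v)=\bE(\hat f_{u,v}(X)-Y_u)^2-\bE(\hat f_u(X)-Y_u)^2=\bE(\hat f_{u,v}(X)-f)^2-\bE(\hat f_u(X)-f)^2 .
\]
Keep $v$ if the estimate exceeds $2\varepsilon$.

If $v\notin\Lambda_u$, the law of $X_{V\setminus\{v\}}$ is MTP$_2$ by (F2), and $u$ has the same blanket and the same function $f$ under it. Apply Theorem \ref{thm:tree}, with $\eta$ replaced by $\eta/(2n^2)$, to the full model and to all these marginals. With probability at least $1-\eta/2$, every $\hat f_u$, and every $\hat f_{u,v}$ with $v\notin\Lambda_u$, has mean squared error at most $\varepsilon$. By Hoeffding's inequality, with probability at least $1-\eta/2$ all estimates of $\Delta(u,v)$ have error at most $\varepsilon/2$.

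Assume that both events hold. If $j\in\Lambda_u$, any function of $X_{V\setminus\{u,j\}}$ is at mean squared distance at least $\theta(u,j)\ge4\varepsilon$ from $f$. So $j$ appears in $\hat f_u$, and $\Delta(u,j)\ge3\varepsilon$. If $v\notin\Lambda_u$, then $\Delta(u,v)\le\varepsilon$. Thus exactly the vertices of $\Lambda_u$ are kept. The total number of operations is $O(2^Lmn^2L)$.
\end{proof}

\end{document}
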